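\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\Htr}{H^{\rm tr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{On uniform termination of the K\"ahler MMP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We bound the length of the K\"ahler minimal model program with scaling, and the time of its last step, in terms of the dimension, lower bounds for the bisectional curvature and the volume of the initial metric, and an upper bound for its diameter.
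\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper proves a uniform version of termination with scaling for compact K\"ahler manifolds. The MMP with scaling of a K\"ahler class $\omega$ follows the classes $\omega+tK_X$, and each of its steps takes place at some time $t>0$. These are the surgery times in the program of Song and Tian for the K\"ahler--Ricci flow \cite{ST17}. Our main result is the following.

\begin{theorem}\label{t-main}
For every $n\geq 1$ and $D,v>0$ there is an integer $N=N(n,D,v)$ with the following property. Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$ with bisectional curvature $\geq -1$, diameter $\leq D$ and volume $\geq v$. Then, for any $K_X$-MMP
\[X=X^0\dashrightarrow X^1\dashrightarrow\cdots\]
with scaling of $[\omega]$,
\begin{enumerate}
\item there are at most $N$ steps,
\item every step takes place at a time $t\leq N$, and
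\item each $NK_{X^k}$ is Cartier.
\end{enumerate}
Moreover, the varieties $X^k$ that occur for given $n,D,v$ have finitely many homeomorphism types.
\end{theorem}

No assumption is made on $K_X$, and $X$ need not be projective. Large round spheres show that the diameter bound is needed. Blowing up many points shows that the curvature bound is needed.

For a single pair $(X,\omega)$, the program was constructed by Hacon and Xie \cite{HX26}, extending \cite{BCHM10}. Its termination, and abundance for its output, were established soon afterwards, building on preprints of OpenAI. We use both results.

\begin{theorem}[Termination with scaling {\cite[Theorem 1.1]{HW26}, \cite[Theorem 1.3]{HL26}}]\label{t-term}
On a compact K\"ahler manifold $X$, every $K_X$-MMP with scaling of a K\"ahler class terminates.
\end{theorem}

\begin{theorem}[Abundance {\cite[Corollary 1.2]{HL26}, cf.\ \cite[Corollary 1.2]{HW26}}]\label{t-ab}
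If $Y$ is a compact K\"ahler klt variety and $K_Y$ is nef, then $mK_Y$ is Cartier and base point free for some $m>0$.
\end{theorem}

Theorem \ref{t-term} is the K\"ahler counterpart of Bamler's theorem that a three-dimensional Ricci flow needs only finitely many surgeries \cite{Bam18}. It does not say how the number of steps varies with $(X,\omega)$. The next theorem does, and Theorem \ref{t-main} follows from it by compactness.

\begin{theorem}[Local uniformity]\label{t-local}
Let $\cX\to S$ be a smooth proper morphism with connected fibers to a polydisc, and let $\omega_0$ be a K\"ahler class on the central fiber $X$. After shrinking $S$, there are a number $N$, a neighborhood $\Omega$ of $\omega_0$ in $H^2(X,\R)$, and finitely many flat proper families $\cX^\mu\to S$ with $K_{\cX^\mu}$ $\Q$-Cartier, such that the following holds. For every $s\in S$, every class $\omega\in\Omega\cap H^{1,1}(X_s,\R)$ is K\"ahler, and in any $K_{X_s}$-MMP with scaling of $\omega$,
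\begin{enumerate}
\item each model is isomorphic to one of the fibers $X^\mu_s$, and
\item there are at most $N$ steps, all at times $t\leq N$.
\end{enumerate}
\end{theorem}

The total space $\cX$ is not assumed to be K\"ahler. This matters, because we apply the theorem to Kuranishi families.

The extension of steps of an MMP from a central fiber goes back to Koll\'ar--Mori \cite{KM92} and de Fernex--Hacon \cite{dFH11}. K\"ahler versions over a curve appear in \cite[Proposition 4.16]{HLR26} and \cite[Theorem 7.7]{HX26}, and Li and Rao \cite{LR26} study the invariance of plurigenera. These extension theorems start from one given program on the central fiber. Here we must control all programs with scaling on all nearby fibers at once, for classes that need not have type $(1,1)$ on the central fiber.

\subsection{The structure of the proof}
\begin{itemize}
\item In Section \ref{s-central} we show that a polytope of K\"ahler classes on $X$ gives only finitely many programs, even though time is unbounded.
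\item In Section \ref{s-deform} we deform these programs and show that the relevant nef classes stay nef.
\item In Section \ref{s-local} we deduce that no further models appear on nearby fibers.
\item In Section \ref{s-app} we prove Theorem \ref{t-main} and some consequences.
\end{itemize}

\subsection{Sketch of the proof}
Let $\cP$ be a polytope of K\"ahler classes around $\omega_0$. The pseudo-effective classes in $\cP+\R_{\geq0}K_X$ are covered by finitely many polyhedra, and the classes in each polyhedron are nef on one model $X^\mu$. We transport classes to $X_s$ by adding a class of type $(2,0)+(0,2)$. This fixes the canonical class and does not change the degree on any curve of any $X^\mu$.

It is then enough to check nefness on $X^\mu_s$ at the vertices of the polyhedra and in the unbounded direction $K_X$. At a vertex, the transcendental base-point-free theorem gives a contraction to a K\"ahler variety, and both the contraction and the K\"ahler class deform. This argument fails for $K_X$, because the Iitaka fibration $g$ may have $R^1g_*\OO\neq 0$. There we use abundance on the nearby fibers and Noetherian induction on $S$.

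\subsection{Open problems}
Our results fall short of the termination conjecture for arbitrary sequences of flips \cite[Conjecture 1.15]{HX26}: we treat only programs with scaling. The constant $N$ is also ineffective.

\begin{question}
Does Theorem \ref{t-main} hold without the lower bound on the volume? For a fixed $X$, is the number of steps bounded independently of the K\"ahler class?
\end{question}

\section{Preliminaries}
We use the terminology of \cite{KM98} and \cite{HX26}. A class in $H^2(Y,\R)$ has \emph{type $(1,1)$} if its image in $H^2(Y,\OO_Y)$ is zero. If $Y$ is a compact K\"ahler variety with rational singularities, these classes form $H^{1,1}_{\rm BC}(Y)$. For a compact K\"ahler manifold $X$ we write
\[H^2(X,\R)=H^{1,1}(X,\R)\oplus\Htr(X),\]
where $\Htr(X)$ is the space of real classes of type $(2,0)+(0,2)$.

The base $S$ is always a polydisc centered at $0$, and we shrink it finitely many times. If $\cY\to S$ is proper with central fiber $Y$, then $H^2(Y,\R)$ is the direct limit of the cohomology of the neighborhoods of $Y$. So we may extend its classes to $\cY$, preserving any finite set of linear identities. We write $\gamma(s)$ for the restriction of such an extension to $Y_s$.

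\subsection{The transcendental MMP}
\begin{lemma}[{\cite[Lemma 2.37]{HX26}}]\label{l-descend}
Let $f:Y\to Z$ be a contraction of compact K\"ahler varieties with rational singularities, with $R^if_*\OO_Y=0$ for $i>0$. Then $f^*:H^2(Z,\R)\to H^2(Y,\R)$ is injective, and its image consists of the classes of degree zero on all contracted curves.
\end{lemma}

\begin{theorem}[{\cite[Theorems 1.3, 1.4, 5.16, Lemma 4.2]{HX26}}]\label{t-HX}
Let $(Y,\bbeta)$ be a compact K\"ahler gklt pair of dimension $n$, and put $\alpha=K_Y+\bbeta_Y$.
\begin{enumerate}
\item Every $\alpha$-negative extremal ray of $\overline{\rm NA}(Y)$ is spanned by a rational curve $C$ with $\alpha\cdot C\geq-2n$. If $\bbeta_Y$ is big, there are finitely many such rays.
\item If $\bbeta_Y$ is big and $\alpha$ is nef, then $\alpha=h^*\eta$ for a contraction $h:Y\to Z$ and a K\"ahler class $\eta$ on $Z$. Here $Z$ has rational singularities and $R^ih_*\OO_Y=0$ for $i>0$.
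\item Suppose that $Y$ is strongly $\Q$-factorial, $\bbeta_Y$ is big and $\alpha$ is pseudo-effective. If $Y\to B$ is a morphism to a normal compact K\"ahler variety, then $(Y,\bbeta)$ has a log terminal model over $B$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.15]{HX26}}]\label{t-geo}
Let $\beta$ range over a compact polytope of K\"ahler classes on a compact K\"ahler manifold $X$. Then only finitely many bimeromorphic maps $X\dashrightarrow Y$ occur as weak log canonical models of the pairs $(X,\bar\beta)$.
\end{theorem}

Let $\alpha$ be a pseudo-effective class on $X$, and let $F$ be a prime divisor on a resolution $p:W\to X$. We denote by $\sigma_F(\alpha)$ the coefficient of $F$ in the negative part of the Boucksom--Zariski decomposition of $p^*\alpha$.

\begin{lemma}[{\cite{Bou04}, \cite[Lemma 2.4]{HL26}}]\label{l-BZ}
Let $p:W\to X$ and $q:W\to Y$ be a common resolution. Suppose that $p^*\alpha=q^*\alpha'+[E]$, where $\alpha'\in H^{1,1}_{\rm BC}(Y)$ is nef and $E\geq0$ is $q$-exceptional. Then $\sigma_F(\alpha)=\ord_FE$ for all $F$, and $\vol(\alpha)=(\alpha')^n$.
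\end{lemma}

\subsection{Paths}
Let $X$ be a compact K\"ahler manifold. A \emph{path} $\mu$ is a finite, possibly empty, sequence
\[X=X^0\dashrightarrow X^1\dashrightarrow\cdots\dashrightarrow X^l=X^\mu\]
of $K$-flips and $K$-divisorial contractions. We write the $k$-th step as $X^{k-1}\xrightarrow{f_k}Z^k\xleftarrow{f_k^+}X^k$, with $f_k^+$ the identity in the divisorial case. Each $X^k$ is terminal. By \cite[Proposition 4.3]{HX26} it is K\"ahler and strongly $\Q$-factorial, and Lemma \ref{l-descend} applies to $f_k$.

On a common K\"ahler resolution $p_k:W\to X^k$, put
\[\Delta_k=p_{k-1}^*K_{X^{k-1}}-p_k^*K_{X^k}.\]
This is a nonzero effective divisor, exceptional over $X^\mu$. We write $p=p_0$ and $q=p_l$.

\begin{lemma}\label{l-path}
There are linear maps $H^2(X,\R)\to H^2(X^k,\R)$, $\gamma\mapsto\gamma^k$, with $\gamma^0=\gamma$, and linear forms $c_k$ on $H^2(X,\R)$, such that
\begin{equation}\label{e-step}
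\gamma^{k-1}=f_k^*\eta_k+c_k(\gamma)K_{X^{k-1}},\qquad \gamma^k=(f_k^+)^*\eta_k+c_k(\gamma)K_{X^k}
\end{equation}
for unique classes $\eta_k\in H^2(Z^k,\R)$. Put $\gamma^\mu=\gamma^l$ and $E(\gamma)=\sum c_k(\gamma)\Delta_k$. Then:
\begin{enumerate}
\item $p^*\gamma=q^*\gamma^\mu+[E(\gamma)]$, $c_k(K_X)=1$, and $(K_X)^\mu=K_{X^\mu}$.
\item If $\gamma\in\Htr(X)$, then every $c_k(\gamma)$ is zero and $\gamma^\mu$ has degree zero on every curve.
\item There is a nonempty open set of classes $\gamma\in H^{1,1}(X,\R)$ such that $\gamma^\mu$ is K\"ahler and $E(\gamma)\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\gamma^{k-1}$ has been defined. Let $C$ be a curve contracted by $f_k$, and put $c_k(\gamma)=(\gamma^{k-1}\cdot C)/(K_{X^{k-1}}\cdot C)$. We claim that $\gamma^{k-1}-c_k(\gamma)K_{X^{k-1}}$ vanishes on every contracted curve. If $\gamma$ has type $(1,1)$, then so does $\gamma^{k-1}$, and the claim holds because $f_k$ is extremal. If $\gamma\in\Htr(X)$, then by induction $p_{k-1}^*\gamma^{k-1}=p^*\gamma\in\Htr(W)$, so $\gamma^{k-1}$ vanishes on all curves. Lemma \ref{l-descend} now gives $\eta_k$, and \eqref{e-step} defines $\gamma^k$. Type $(1,1)$ is preserved, since $H^2(Z^k,\OO)\cong H^2(X^{k-1},\OO)$. This proves (1) and (2).

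For (3), take a K\"ahler class $\eta$ on $X^\mu$ and put $\gamma=p_*q^*\eta$. Then $p^*\gamma=q^*\eta+[G]$, where $G$ is $p$-exceptional and hence $q$-exceptional. The divisor $G-E(\gamma)$ is $q$-exceptional and numerically $q$-trivial, so it is zero by the negativity lemma. Thus $\gamma^\mu=\eta$. Let $G'$ be the sum of the prime divisors on $X$ contracted by $\mu$. The same argument gives $[G']^\mu=0$ and $E([G'])=p^*G'$.

Fix $m\gg0$. For all $\gamma'$ near $\gamma+m[G']$, the class $(\gamma')^\mu$ is K\"ahler and $p_*E(\gamma')\geq0$. As $-E(\gamma')$ is $p$-nef, the negativity lemma gives $E(\gamma')\geq0$.
\end{proof}

An \emph{MMP with scaling} of a K\"ahler class $\omega$ is a path with times $0=t_0<t_1\leq\dots\leq t_{l+1}$, such that $c_k(\omega)=-t_k$ and $(\omega+tK_X)^k$ is nef for $t_k\leq t\leq t_{k+1}$. Here the superscript denotes the transform to $X^k$. At the end, either $K_{X^l}$ is nef and $t_{l+1}=\infty$, or $X^l$ has a Mori fiber space structure on whose fibers the transform of $\omega+t_{l+1}K_X$ is trivial. We count that fibration as a step at time $t_{l+1}$. In both cases $t_{l+1}$ is the supremum of the $t$ for which $\omega+tK_X$ is pseudo-effective.

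\begin{lemma}\label{l-affine}
Suppose that $K_X$ is pseudo-effective and that every function $t\mapsto\sigma_F(\omega+tK_X)$ is affine on $[T,\infty)$. Then every step of every MMP with scaling of $\omega$ has time at most $T$.
\end{lemma}
\begin{proof}
The program is finite by Theorem \ref{t-term}. By Lemmas \ref{l-BZ} and \ref{l-path},
\[\sigma_F(\omega+tK_X)=\sum_k\max\{t-t_k,0\}\ord_F\Delta_k\qquad\text{for }t\geq0.\]
If $F$ is a component of $\Delta_k$, this function is not affine near $t_k$.
\end{proof}

\subsection{Deforming contractions and K\"ahler classes}
\begin{lemma}\label{l-KM}
Let $\cY\to S$ be flat and proper, with central fiber $Y$. Let $f:Y\to Z$ be a morphism of compact complex spaces with $Rf_*\OO_Y=\OO_Z$. After shrinking $S$, the map $f$ extends to $F:\cY\to\cZ$, where $\cZ\to S$ is flat and proper. Moreover $RF_*\OO_\cY=\OO_\cZ$, and the same holds on every fiber.
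\end{lemma}
\begin{proof}
The extension is \cite[Proposition 11.4]{KM92}. By flatness, the cone of $\OO_\cZ\to RF_*\OO_\cY$ commutes with derived restriction to the fibers. Its restriction to $Z$ is zero, so it vanishes near $Z$ by Nakayama's lemma.
\end{proof}

The next lemma is a uniform form of the stability theorems of Bingener \cite{Bin83} and Namikawa \cite{Nam01}.

\begin{lemma}\label{l-stable}
Let $\pi:\cZ\to S$ be flat and proper. Suppose that the central fiber $Z$ is a K\"ahler variety with rational singularities, and let $\eta$ be a K\"ahler class on $Z$. After shrinking $S$, there are a neighborhood $\Omega$ of $\eta$ in $H^2(Z,\R)$ and a Hermitian form $\theta$ on $\cZ$ with the following property. If $\gamma\in\Omega$ and $\gamma(s)$ has type $(1,1)$, then $\gamma(s)$ is the class of a K\"ahler form $\geq\theta|_{Z_s}$.
\end{lemma}
\begin{proof}
Let $\nu:\tilde Z\to Z$ be a K\"ahler resolution. Since $Z$ has rational singularities, $H^i(Z,\OO)=H^i(\tilde Z,\OO)$ and $H^1(Z,\R)=H^1(\tilde Z,\R)$. Also $\Htr(\tilde Z)\subset\nu^*H^2(Z,\R)$ by Lemma \ref{l-descend}. Hence $H^i(Z,\C)\to H^i(Z,\OO)$ is surjective for $i=1,2$. Topological classes extend to $\cZ$, so $(R^i\pi_*\OO_\cZ)_0\to H^i(Z,\OO)$ is also surjective for $i=1,2$. By cohomology and base change, $R^2\pi_*\OO_\cZ$ is free near $0$, with fibers $H^2(Z_s,\OO)$.

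We use \v Cech cochains on a finite Stein cover $\{U_i\}$ of a neighborhood of $Z$, which we refine and shrink as needed. Choose holomorphic $2$-cocycles $e_a$ giving a basis of $R^2\pi_*\OO_\cZ$, and real $2$-cocycles $r_b$ giving a basis of $H^2(Z,\R)$. With a suitable normalization, a K\"ahler form in $\eta$ has potentials $\varphi_i$ satisfying
\[\varphi_j-\varphi_i=\operatorname{Im}f_{ij},\qquad \delta f=r\qquad\text{on }Z,\]
where the $f_{ij}$ are holomorphic and $r$ is a real cocycle representing $\eta$. Extend the $\varphi_i$ to smooth strictly plurisubharmonic functions on $U_i$, and the $f_{ij}$ to holomorphic functions on $U_i\cap U_j$. We can write
\[\delta f-r=\sum_a u_a(s)e_a+\delta g,\qquad r_b=\sum_a u_{ab}(s)e_a+\delta g_b,\]
where $u_a,u_{ab}$ are holomorphic on $S$ and $g,g_b$ are holomorphic $1$-cochains. Restricting to $Z$ shows that $u_a(0)=0$ and that $g|_Z$ is a cocycle. It extends to a cocycle near $Z$, by the surjectivity in degree one. Subtracting this extension, we may assume that $g|_Z=0$.

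Let $\gamma=[r+\sum x_br_b]$, and suppose that $\gamma(s)$ has type $(1,1)$. Then $u_a(s)=\sum_b x_bu_{ab}(s)$ for all $a$. So the cochain $f'=f-g+\sum x_bg_b$ satisfies $\delta f'=r+\sum x_br_b$ on $Z_s$. Using a fixed partition of unity $\{\rho_k\}$, put
\[\psi_{ij}=\operatorname{Im}f'_{ij}-\varphi_j+\varphi_i,\qquad \varphi_i'=\varphi_i+\sum_k\rho_k\psi_{ki}.\]
On $Z_s$ the cochain $\psi$ is a cocycle, so $\varphi_j'-\varphi_i'=\operatorname{Im}f'_{ij}$ there. Thus the $\varphi'_i$ are potentials of a closed form in the class $\gamma(s)$.

It remains to check positivity. For $x=0$ the smooth function $\varphi_i'-\varphi_i$ vanishes on $Z$. Since $Z$ is locally irreducible, its Taylor series at any point of $Z$ lies in the ideal generated by the equations of $Z$ and their conjugates \cite[Chapter VI]{Mal66}. Its Levi form therefore vanishes on the Zariski tangent spaces of $Z$, so that of $\varphi'_i$ is positive there. In a local embedding of $\cZ$, the Zariski tangent spaces of the fibers form a closed set. By compactness, for all small $s$ and $x$, the Levi forms of the $\varphi_i'$ on these spaces are bounded below by a fixed Hermitian form.
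\end{proof}

\section{Finiteness on the central fiber}\label{s-central}
Let $X$ be a compact K\"ahler manifold of dimension $n$, and let $\cP\subset H^{1,1}(X,\R)$ be a compact polytope of K\"ahler classes with nonempty interior.

\begin{proposition}\label{p-cover}
There are a number $T>0$, a finite set $M$ of paths, and closed polyhedra $\cQ_\mu$ for $\mu\in M$, with the following properties.
\begin{enumerate}
\item The union of the $\cQ_\mu$ is the set of pseudo-effective classes in $\cP+\R_{\geq0}K_X$.
\item If $\alpha\in\cQ_\mu$, then $\alpha^\mu$ is nef and $c_k(\alpha)\geq0$ for every step of $\mu$.
\item Either $\cQ_\mu$ is compact, or $K_{X^\mu}$ is nef and $\cQ_\mu$ is the sum of a compact polytope and $\R_{\geq0}K_X$.
\item Let $\omega\in\cP$. If $K_X$ is not pseudo-effective, then neither is $\omega+TK_X$. If $K_X$ is pseudo-effective, then the ray $\{\omega+tK_X:t\geq T\}$ lies in a single $\cQ_\mu$.
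\end{enumerate}
Furthermore, Theorem \ref{t-HX}(2) provides a contraction for $\alpha^\mu$ for every $\alpha\in\cQ_\mu$.
\end{proposition}
\begin{proof}
\emph{Step 1: the times are bounded.} If $K_X$ is not pseudo-effective, choose $T$ so that $K_X+\omega/T$ is not pseudo-effective for any $\omega\in\cP$. Every step then has time less than $T$.

Suppose that $K_X$ is pseudo-effective. We use the familiar argument with lengths of extremal rays; compare \cite[proof of Theorem 5.15]{HX26} and \cite[Lemma 4.1]{HL26}. By Theorems \ref{t-term} and \ref{t-ab}, there are a path $X\dashrightarrow Y$ and a contraction $g:Y\to B$ with $mK_Y\sim g^*A$, where $A$ is an ample Cartier divisor. Since $c_k(K_X)=1$, we can choose $t_*>0$ so that $c_k(\omega+t_*K_X)>0$ for all steps of this path and all $\omega\in\cP$. Then $(Y,\bar\omega/t_*)$ is gklt with big boundary. Let $Y_\omega$ be a log terminal model of this pair over $B$, and let $\omega'$ be the transform of $\omega$ on $Y_\omega$.

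The divisor $mK_{Y_\omega}$ is again the pullback of $A$. A $(K_{Y_\omega}+\omega'/t_*)$-negative extremal ray is spanned by a curve $C$ on which this class has degree at least $-2n$. This curve is not contracted over $B$, so $K_{Y_\omega}\cdot C\geq1/m$. It follows that $\omega'+tK_{Y_\omega}$ is nef for all
\[t\geq T:=t_*(1+2nm).\]
The map $X\dashrightarrow Y_\omega$ is non-positive for both $\omega+t_*K_X$ and $K_X$. By Lemma \ref{l-BZ}, every $\sigma_F(\omega+tK_X)$ is affine on $[T,\infty)$. By Lemma \ref{l-affine}, every step has time at most $T$.

\emph{Step 2: there are finitely many paths.} Let $M$ be the set of all paths that are initial segments of an MMP with scaling of some $\omega\in\cP$. Choose $\epsilon>0$ so that $\cP+\epsilon K_X$ consists of K\"ahler classes. For $k\geq1$, the $k$-th model of such a program is a weak log canonical model of $(X,\bar\omega/t_k)$, where $\epsilon\leq t_k\leq T$. By Theorem \ref{t-geo}, finitely many marked models occur. No marked model occurs twice in one path, because each step increases some discrepancy. Hence $M$ is finite.

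\emph{Step 3: the polyhedra.} For $\mu\in M$ consider the compact polytope
\[\mathcal D_\mu=\{(\omega,t)\in\cP\times[0,T]:c_k(\omega)+t\geq0\text{ for all }k\}.\]
At a point with $t>0$, the pair $(X^\mu,\bar\omega/t)$ is gklt with big boundary. A point with $t=0$ occurs only when $\mu$ is empty, since $c_1(\omega)<0$, and it gives a K\"ahler class. So, by Theorem \ref{t-HX}(1), the class $(\omega+tK_X)^\mu$ at each vertex of $\mathcal D_\mu$ is negative on only finitely many extremal rays.

If the class at some point of $\mathcal D_\mu$ is not nef, it is negative on an extremal ray, and then so is the class at some vertex. Nefness is therefore defined on $\mathcal D_\mu$ by finitely many linear inequalities. Let $\cQ'_\mu$ be the image of this subpolytope under $(\omega,t)\mapsto\omega+tK_X$. Put $\cQ_\mu=\cQ'_\mu+\R_{\geq0}K_X$ if $K_{X^\mu}$ is nef, and $\cQ_\mu=\cQ'_\mu$ otherwise.

Properties (2) and (3) hold by construction. Properties (1) and (4) follow from Step 1 by running an MMP with scaling of $\omega$. For the last assertion, write $\alpha=\omega+tK_X$. If $t>0$, apply Theorem \ref{t-HX}(2) to $(X^\mu,\bar\omega/t)$. If $t=0$, take the identity.
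\end{proof}

\section{Deforming the minimal model program}\label{s-deform}
Let $\cX\to S$ be as in Theorem \ref{t-local}. We keep the notation of Section \ref{s-central}, with $\omega_0$ in the interior of $\cP$.

For small $s$ the manifold $X_s$ is K\"ahler, and its Hodge decomposition depends continuously on $s$. Hence $H^2(X,\R)=H^{1,1}(X_s,\R)\oplus\Htr(X)$. Projection to the first summand gives an isomorphism
\[L_s:H^{1,1}(X,\R)\longrightarrow H^{1,1}(X_s,\R)\]
such that
\begin{equation}\label{e-L}
L_s\gamma-\gamma\in\Htr(X),\qquad \lim_{s\to0}L_s\gamma=\gamma,\qquad L_sK_X=K_{X_s}.
\end{equation}

\subsection{Flips and divisorial contractions}
The proof of the next proposition adapts the discrepancy argument of \cite{dFH11} to a base of any dimension. A flip is allowed to deform to an isomorphism, as can happen for terminal varieties \cite{Tot12}.

\begin{proposition}\label{p-deform}
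Let $\mu$ be a path from $X$. After shrinking $S$, there is a flat proper family $\cX^\mu\to S$ with central fiber $X^\mu$ and with $K_{\cX^\mu}$ $\Q$-Cartier, such that for every $s$ the following hold.
\begin{enumerate}
\item $X^\mu_s$ has canonical singularities, and there is a bimeromorphic contraction $X_s\dashrightarrow X^\mu_s$.
\item On a common resolution $p:W\to X_s$, $q:W\to X^\mu_s$, there are effective $q$-exceptional divisors $\Delta_{k,s}$ such that
\[p^*\gamma(s)=q^*\gamma^\mu(s)+\sum_kc_k(\gamma)[\Delta_{k,s}]\qquad\text{for all }\gamma\in H^2(X,\R).\]
\item If $\gamma(s)$ has type $(1,1)$, then so does $\gamma^\mu(s)$.
\item For some $\kappa\in H^{1,1}(X,\R)$ independent of $s$, the class $(L_s\kappa)^\mu(s)$ contains a K\"ahler form bounded below by a fixed Hermitian form on $\cX^\mu$.
\end{enumerate}
\end{proposition}
\begin{proof}
On each family, let $H$ be the sum of the pullbacks of the coordinate hyperplanes of $S$. We extend the steps one at a time. Suppose that we have a flat proper family $\cY\to S$, with normal connected fibers and central fiber $Y=X^{k-1}$, which satisfies:
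\begin{itemize}
\item[$(*)$] $\cY$ is normal and $K_\cY$ is $\Q$-Cartier. There is a Zariski open set $\mathcal U\subset\cY$, smooth over $S$ and meeting $Y$, such that every divisor with center in $\cY\setminus\mathcal U$ has positive log discrepancy for $(\cY,H)$.
\end{itemize}
This holds for $\cX$. It implies that $(\cY,H)$ is dlt and that $\cY$ is klt.

By Lemma \ref{l-KM}, $f_k$ extends to a contraction $F:\cY\to\cZ$. It is bimeromorphic, $\cZ$ is normal, and after shrinking $S$ the divisor $-K_\cY$ is $F$-ample. Let $F^+:\cY^+\to\cZ$ be the relative canonical model, which exists by \cite{Fuj22}. Let $\mathcal N\subset\cZ$ be the set over which $F$ has positive-dimensional fibers. Both $F$ and $F^+$ are isomorphisms over $\cZ\setminus\mathcal N$.

On a common resolution, the difference $\Delta$ of the pullbacks of $K_\cY$ and $K_{\cY^+}$ is effective, and its support is the preimage of $\mathcal N$ \cite[Lemma 3.38]{KM98}. Since $H$ is pulled back from $\cZ$, condition $(*)$ holds for $\cY^+$ with $\mathcal U^+=\mathcal U\setminus F^{-1}(\mathcal N)$.

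We next identify the central fiber $Y'$ of $\cY^+$. Its components are strata of the dlt pair $(\cY^+,H)$, so they are normal log canonical centers (\cite[Theorem 4.16]{Kol13}, \cite{Fuj22}). By $(*)$ they all meet $\mathcal U^+$. Hence $Y'$ is irreducible, generically reduced and bimeromorphic to $Y$. As $\cY^+$ is Cohen--Macaulay, it is flat over $S$ near $Y'$, and $Y'$ is reduced. Thus $Y'$ is normal. After shrinking $S$, all fibers are normal and connected, and $K_{\cY^+}$ restricts to their canonical divisors.

Restricting $\Delta$ to the strict transform of $Y$ shows that every divisor has discrepancy on $Y'$ at least its discrepancy on $Y$. Since $Y$ is terminal, no divisor on $Y'$ is exceptional over $Y$. So $Y\dashrightarrow Y'$ is a $K_Y$-non-positive bimeromorphic contraction, and $K_{Y'}$ is ample over $Z^k$. Therefore $Y'$ is the canonical model of $Y$ over $Z^k$, that is, $Y'=X^k$.

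The preimage of $\mathcal N$ has codimension at least one in $Y$ and at least two in $X^k$. By semicontinuity of fiber dimension, the same is true in $Y_s$ and $Y_s^+$ for small $s$. Thus $Y_s\dashrightarrow Y_s^+$ is a bimeromorphic contraction. The restriction of $\Delta$ gives an effective divisor $\Delta_{k,s}$, exceptional over $Y_s^+$, which is the difference of the pullbacks of $K_{Y_s}$ and $K_{Y_s^+}$. This completes the induction, and proves (1) because $X_s$ is smooth.

After shrinking $S$, the identities \eqref{e-step} hold on the total spaces. Restricting them to a fiber gives (2). They also give (3), since $H^2(Z_s,\OO)\cong H^2(Y_s,\OO)$ by Lemma \ref{l-KM}. For (4), choose $\kappa$ with $\kappa^\mu$ K\"ahler, using Lemma \ref{l-path}(3). Then apply Lemma \ref{l-stable}, together with (3) and \eqref{e-L}.
\end{proof}

\subsection{The canonical class}
\begin{proposition}\label{p-nef}
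If $K_{X^\mu}$ is nef, then $K_{X^\mu_s}$ is nef for all $s$ near $0$.
\end{proposition}
\begin{proof}
Let $B\subset S$ be the set of $s$ for which $K_{X^\mu_s}$ is not nef. For $\xi\in H_2(\cX^\mu,\mathbb Z)$, let $B_\xi$ be the set of $s$ such that $X^\mu_s$ contains an effective $1$-cycle of class $\xi$.

By Proposition \ref{p-deform}(4), such a cycle has volume at most $(L_s\kappa)^\mu\cdot\xi$, which is bounded in $s$. So the space of these cycles is proper over $S$ by Bishop's theorem (see \cite{Fjk78}), and $B_\xi$ is a closed analytic subset of $S$. By the cone theorem, $B$ is the countable union of the $B_\xi$ with $K_{\cX^\mu}\cdot\xi<0$. None of these sets contains $0$. We must show that they do not accumulate at $0$.

Let $V$ be an irreducible analytic subset of a neighborhood of $0$, with $0\in V$. We claim that $B\cap V$ lies in a proper analytic subset of $V$. Since $0\in V\setminus B$, the set $B\cap V$ is a countable union of proper analytic subsets. For $s\in V\setminus B$, the divisor $K_{X^\mu_s}$ is semiample by Theorem \ref{t-ab}. By Baire's theorem there is an $m>0$, with $mK_{\cX^\mu}$ Cartier, such that
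\[V_m=\{s\in V: mK_{X^\mu_s}\text{ is base point free}\}\]
lies in no proper analytic subset of $V$.

Let $\pi$ be the restriction of the family to $V$, and let $\mathcal L$ be the restriction of $\OO(mK_{\cX^\mu})$. By Grauert's theorem, $\pi_*\mathcal L$ commutes with base change outside a proper analytic subset of $V$, and hence at some point of $V_m$. The support of the cokernel of $\pi^*\pi_*\mathcal L\to\mathcal L$ misses the fiber over that point. Its image is a proper analytic subset of $V$ containing $B\cap V$. This proves the claim.

Since $\OO_{S,0}$ is Noetherian, there is a smallest analytic germ at $0$ containing the germ of $B$. If it were nonempty, we could apply the claim to each of its irreducible components and obtain a smaller one. So it is empty.
\end{proof}

\subsection{Adjoint classes}
\begin{proposition}\label{p-transport}
After shrinking $S$, the following hold for all $s\in S$.
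\begin{enumerate}
\item The classes in $L_s\cP$ are K\"ahler.
\item If $\mu\in M$ and $\alpha\in\cQ_\mu$, then $(L_s\alpha)^\mu(s)$ is nef, the class $L_s\alpha$ is pseudo-effective, and
\[\sigma_F(L_s\alpha)=\sum_kc_k(\alpha)\ord_F\Delta_{k,s}\qquad\text{for every divisor $F$ over }X_s.\]
\item If $\alpha\in\cP+\R_{\geq0}K_X$, then $L_s\alpha$ is pseudo-effective on $X_s$ if and only if $\alpha$ is pseudo-effective on $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Apply Lemma \ref{l-stable} at the vertices of $\cP$.

(2) Let $\alpha\in\cQ_\mu$. By Proposition \ref{p-cover} we have $\alpha^\mu=h^*\eta$, where $h:X^\mu\to Z$ is as in Theorem \ref{t-HX}(2) and $\eta$ is K\"ahler. By \eqref{e-L} and Lemma \ref{l-path}(2), the class $(L_s\alpha-\alpha)^\mu$ vanishes on all curves. Lemma \ref{l-descend} gives
\begin{equation}\label{e-pull}
(L_s\alpha)^\mu=h^*\eta_s,\qquad \eta_s\in H^2(Z,\R),\qquad\lim_{s\to0}\eta_s=\eta.
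\end{equation}

Suppose first that $\alpha$ is a vertex of the compact polytope in Proposition \ref{p-cover}(3). Extend $h$ to $\cX^\mu\to\cZ$ by Lemma \ref{l-KM}. The class $(L_s\alpha)^\mu(s)$ is the pullback of $\eta_s(s)$, and it has type $(1,1)$ by Proposition \ref{p-deform}(3). Since $H^2(Z_s,\OO)\cong H^2(X^\mu_s,\OO)$, the class $\eta_s(s)$ also has type $(1,1)$. By Lemma \ref{l-stable}, it is K\"ahler for small $s$. So $(L_s\alpha)^\mu(s)$ is nef.

There are finitely many paths and vertices, so one neighborhood of $0$ works for all of them. When $\cQ_\mu$ is unbounded, we may also assume that $K_{X^\mu_s}$ is nef, by Proposition \ref{p-nef}. By linearity, $(L_s\alpha)^\mu(s)$ is nef for every $\alpha\in\cQ_\mu$. Finally $c_k(L_s\alpha)=c_k(\alpha)\geq0$ by Lemma \ref{l-path}(2). The remaining assertions follow from Proposition \ref{p-deform}(2) and Lemma \ref{l-BZ}.

(3) One implication is contained in (2). For the other, let $\omega\in\cP$, and suppose that $\tau=\sup\{t:\omega+tK_X\text{ is pseudo-effective}\}$ is finite. The class $\alpha=\omega+\tau K_X$ lies in some $\cQ_\mu$ and is not big. So $\dim Z<n$ in \eqref{e-pull}, and $(L_s\alpha)^\mu$ has top self-intersection zero on $X^\mu$.

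Intersection numbers are constant in a flat family, so the same is true on $X^\mu_s$. By (2) and Lemma \ref{l-BZ}, $L_s\alpha$ has volume zero. If $L_s\omega+tK_{X_s}$ were pseudo-effective for some $t>\tau$, then $L_s\alpha$ would be big, because $L_s\omega$ is K\"ahler. This is a contradiction.
\end{proof}

\section{Local uniformity}\label{s-local}
\begin{proof}[Proof of Theorem \ref{t-local}]
We take the families $\cX^\mu$ for $\mu\in M$, and put $\Omega=\operatorname{int}(\cP)+\Htr(X)$. Let $\omega\in\Omega\cap H^{1,1}(X_s,\R)$. Then $\omega=L_s\omega'$ with $\omega'\in\operatorname{int}(\cP)$, so $\omega$ is K\"ahler.

(1) Let $\nu$ be an initial segment of an MMP with scaling of $\omega$ on $X_s$, and let $Y$ be its last model. Let $t$ be the time of its last step, with $t=0$ if $\nu$ is empty, and put $\alpha=\omega+tK_{X_s}$. In the notation of Lemma \ref{l-path} for the path $\nu$, the class $\alpha^\nu$ is nef and $E(\alpha)\geq0$.

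Let $U$ be a bounded open set as in Lemma \ref{l-path}(3). For $\epsilon>0$ and $\gamma\in\alpha+\epsilon U$, the class $\gamma^\nu$ is K\"ahler and $E(\gamma)\geq0$. In particular $\gamma$ is pseudo-effective. Since $\alpha$ is an interior point of $L_s(\cP+\R_{\geq0}K_X)$, the set $\alpha+\epsilon U$ lies in this polyhedron when $\epsilon$ is small. By Propositions \ref{p-cover}(1) and \ref{p-transport}(3), it is covered by the finitely many closed sets $L_s\cQ_\mu$. One of them therefore contains a nonempty open subset of $\alpha+\epsilon U$.

For this $\mu$, let $q:W\to X^\mu_s$ and $q':W\to Y$ be a common resolution which dominates $X_s$. For $\gamma$ in the open subset just found,
\begin{equation}\label{e-same}
q^*\gamma^\mu(s)=(q')^*\gamma^\nu,
\end{equation}
because by Lemma \ref{l-BZ} both sides are the positive part of the pullback of $\gamma$. Both sides are linear in $\gamma$, so \eqref{e-same} holds on all of $H^{1,1}(X_s,\R)$.

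Choosing $\gamma$ with $\gamma^\nu$ K\"ahler shows that every curve contracted by $q$ is contracted by $q'$. Choosing $\gamma=L_s\kappa$, with $\kappa$ as in Proposition \ref{p-deform}(4), shows the converse. The fibers of $q$ and $q'$ are connected by curves, and both targets are normal. Hence $Y\dashrightarrow X^\mu_s$ is an isomorphism.

(2) These isomorphisms are compatible with the maps from $X_s$, and the marked models in one program are distinct. So a program has at most $|M|$ models, and hence at most $|M|$ steps, including a final Mori fiber space.

If $K_X$ is not pseudo-effective, then $\omega+TK_{X_s}$ is not pseudo-effective, by Propositions \ref{p-cover}(4) and \ref{p-transport}(3). So all times are less than $T$. If $K_X$ is pseudo-effective, the ray $\{\omega'+tK_X:t\geq T\}$ lies in one $\cQ_\mu$. Proposition \ref{p-transport}(2) then shows that $K_{X_s}$ is pseudo-effective and that every $\sigma_F(\omega+tK_{X_s})$ is affine on $[T,\infty)$. By Lemma \ref{l-affine}, all times are at most $T$. We take $N=\max\{|M|,T\}$.
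\end{proof}

\section{Applications}\label{s-app}
We now prove Theorem \ref{t-main} and record some consequences. The K\"ahler--Ricci flow is normalized so that $[\omega(t)]=[\omega]+tK_X$.

\begin{proof}[Proof of Theorem \ref{t-main}]
It suffices to show that any sequence $(X_j,\omega_j)$ satisfying the hypotheses has a subsequence on which the lengths, the times and the Cartier indices are bounded, and only finitely many homeomorphism types occur.

By the Bishop--Gromov inequality, unit balls in $X_j$ have volume bounded below. We use the theorem of Bamler, Cabezas-Rivas and Wilking \cite{BCW19} in the case of bisectional curvature. It gives $\tau,C>0$, depending only on $n,D,v$, such that the flow $\omega_j(t)$ exists on $[0,2\tau]$ and satisfies
\[|{\rm Rm}|\leq C/t,\qquad {\rm Ric}\geq-C.\]
The Ricci bound gives a uniform bound on the diameter of $\omega_j(\tau)$. Since $2[\omega_j(\tau)]=[\omega_j]+[\omega_j(2\tau)]$, its volume is at least $2^{-n}v$. Shi's estimates bound all derivatives of its curvature.

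By Cheeger--Gromov compactness, after passing to a subsequence and applying diffeomorphisms, the metrics $\omega_j(\tau)$ converge smoothly on a fixed manifold. The complex structures are orthogonal and parallel, so we may assume that they converge too. The limit is a compact K\"ahler manifold $(X,\omega_0)$.

By Kuranishi's theorem \cite{Kur65}, for $j\gg0$ a diffeomorphism isotopic to the identity identifies $X_j$ with a fiber of the Kuranishi family of $X$, over a point that tends to the base point. Resolve the singularities of the reduced Kuranishi space, lift these points, and pass to a convergent subsequence. We obtain a smooth family over a polydisc with central fiber $X$, and points $s_j\to0$, such that $X_j\cong X_{s_j}$ and $[\omega_j(\tau)]\to[\omega_0]$ in $H^2(X,\R)$.

The programs with scaling of $[\omega_j]$ and of $[\omega_j(\tau)]$ are the same, with times shifted by $\tau$. So Theorem \ref{t-local} bounds their lengths and times for $j\gg0$. It also shows that their models are fibers of finitely many proper families with $\Q$-Cartier canonical class, over a fixed compact polydisc. This bounds the Cartier indices. By topological triviality along a stratification \cite{Ver76}, these fibers have finitely many homeomorphism types.
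\end{proof}

\begin{corollary}\label{c-gap}
Let $(X,\omega)$ and $N$ be as in Theorem \ref{t-main}.
\begin{enumerate}
\item If the K\"ahler--Ricci flow starting at $\omega$ is smooth up to time $N+1$, then it is smooth for all time.
\item If $[\omega]+(N+1)K_X$ is pseudo-effective, then $\kappa(X)\geq0$.
\item If $K_X$ is not pseudo-effective, then a general point of $X$ lies on a rational curve $C$ with $\int_C\omega\leq2nN$.
\end{enumerate}
\end{corollary}
\begin{proof}
Run an MMP with scaling of $[\omega]$. In (1), no step has time at most $N$, so there are no steps and $K_X$ is nef. The flow then exists for all time by \cite{TZ06}. In (2), the program cannot end with a Mori fiber space, since that step would have time at least $N+1$. So it ends with a minimal model, and Theorem \ref{t-ab} applies.

In (3), the program ends with a Mori fiber space $X^\mu\to Z$ at a time $t\leq N$. A general fiber is a terminal Fano variety. By \cite{MM86}, it is covered by rational curves $C'$ with $-K_{X^\mu}\cdot C'\leq2n$. For these curves,
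\[[\omega]^\mu\cdot C'=-tK_{X^\mu}\cdot C'\leq2nN.\]
Lemma \ref{l-path}(1) gives $q^*[\omega]^\mu=p^*[\omega]+\sum t_k[\Delta_k]$. If $C'$ passes through a general point, its strict transform on $W$ lies in no $\Delta_k$. So its strict transform $C$ on $X$ satisfies $[\omega]\cdot C\leq[\omega]^\mu\cdot C'\leq 2nN$.
\end{proof}

\begin{thebibliography}{BCHM10}
\bibitem[Bam18]{Bam18} R. Bamler, \emph{Long-time behavior of 3-dimensional Ricci flow: introduction}, Geom. Topol. 22 (2018).
\bibitem[BCW19]{BCW19} R. Bamler, E. Cabezas-Rivas, B. Wilking, \emph{The Ricci flow under almost non-negative curvature conditions}, Invent. Math. 217 (2019).
\bibitem[Bin83]{Bin83} J. Bingener, \emph{On deformations of K\"ahler spaces I}, Math. Z. 182 (1983).
\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
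\bibitem[Bou04]{Bou04} S. Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).
\bibitem[dFH11]{dFH11} T. de Fernex, C. Hacon, \emph{Deformations of canonical pairs and Fano varieties}, J. Reine Angew. Math. 651 (2011).
\bibitem[Fjk78]{Fjk78} A. Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. RIMS 14 (1978).
\bibitem[Fuj22]{Fuj22} O. Fujino, \emph{Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.
\bibitem[HLR26]{HLR26} C. Hacon, Y. Li, S. Rao, \emph{On pseudo-effectivity and volumes of adjoint classes in K\"ahler families with projective central fiber}, arXiv:2602.04158.
\bibitem[HW26]{HW26} C. Hacon, P. Wang, \emph{Termination of the K\"ahler MMP with scaling}, arXiv:2611.29683.
\bibitem[HX26]{HX26} C. Hacon, L. Xie, \emph{On the K\"ahler MMP and the transcendental base-point-free theorem}, arXiv:2607.24986.
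\bibitem[HL26]{HL26} Z. Hu, K. Liu, \emph{Good minimal models and termination with scaling for compact K\"ahler pairs}, arXiv:2611.41013.
\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.
\bibitem[KM92]{KM92} J. Koll\'ar, S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).
\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem[Kur65]{Kur65} M. Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965.
\bibitem[LR26]{LR26} Y. Li, S. Rao, \emph{Invariance of plurigenera under the good Zariski decomposition assumption}, arXiv:2611.36175.
\bibitem[Mal66]{Mal66} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.
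\bibitem[MM86]{MM86} Y. Miyaoka, S. Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. 124 (1986).
\bibitem[Nam01]{Nam01} Y. Namikawa, \emph{Extension of 2-forms and symplectic varieties}, J. Reine Angew. Math. 539 (2001).
\bibitem[ST17]{ST17} J. Song, G. Tian, \emph{The K\"ahler--Ricci flow through singularities}, Invent. Math. 207 (2017).
\bibitem[TZ06]{TZ06} G. Tian, Z. Zhang, \emph{On the K\"ahler--Ricci flow on projective manifolds of general type}, Chinese Ann. Math. Ser. B 27 (2006).
\bibitem[Tot12]{Tot12} B. Totaro, \emph{Jumping of the nef cone for Fano varieties}, J. Algebraic Geom. 21 (2012).
\bibitem[Ver76]{Ver76} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976).
\end{thebibliography}
\end{document}
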